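\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pt}{\widehat\otimes}

\begin{document}
\title{On the kernel theorem for the Bounded Approximation Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Castillo and Moreno showed that the Bounded Approximation Property passes from any quotient of an $\mathcal L_1$-space to the corresponding kernel. We turn this theorem into a characterization: a separable Banach space which is neither an $\mathcal L_1$-space nor near Hilbert admits a quotient map, onto a space with a finite dimensional decomposition, whose kernel fails the approximation property. Such kernels had been found in $\ell_p$ by Szankowski and by Cai and Sun. For a completely arbitrary Banach space $E$, the kernel theorem holds in $E\oplus\ell_1$ if and only if $E$ is an $\mathcal L_1$-space. The same construction gives the converses of the three-space theorems of Godefroy and Saphar for $\mathcal L_1$- and $\mathcal L_\infty$-spaces and, outside the near Hilbert class, the converse of the quotient theorem of Figiel, Johnson and Pe\l czy\'nski.
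\end{abstract}

\section{Preliminaries}

Spaces are real and subspaces are closed. An exact sequence $0\to Y\to E\to X\to0$ identifies $Y$ with the kernel of an operator from $E$ onto $X$. The subspace $Y$ is \emph{locally complemented} if $Y^{**}$ is complemented in $E^{**}$. We write AP, BAP and FDD for approximation property, bounded approximation property and finite dimensional decomposition. Finite dimensional spaces count as $\mathcal L_1$- and $\mathcal L_\infty$-spaces. The supremum of the types of $E$ is $p(E)$ and the infimum of its cotypes is $q(E)$. The space is \emph{near Hilbert} if $p(E)=q(E)=2$.

For a finite rank operator $u$ we put
$$\nu(u)=\inf\Big\{\sum_{i=1}^n\|f_i\|\|x_i\|:\ u=\sum_{i=1}^nf_i\otimes x_i\Big\}.$$
This number depends on the target, which is allowed to be only seminormed. All random variables take finitely many values. The letters $D$ and $G$ denote finite dimensional subspaces of $E$ and $E^*$, respectively, and $G_\perp\subset E$ is the space annihilated by $G$. We use the following known facts.

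\begin{enumerate}
\item[(P1)] A space $Y$ has the AP if and only if every $u\in Y^*\pt Y$ which defines the zero operator has trace zero \cite[Thm.~1.e.4]{LT}.
\item[(P2)] $E$ is an $\mathcal L_1$-space if and only if $E^*$ is injective, if and only if $E^{**}$ is isomorphic to a complemented subspace of some $L_1(\mu)$. It is an $\mathcal L_\infty$-space if and only if $E^*$ is an $\mathcal L_1$-space \cite{LR}.
\item[(P3)] If $\dim E=\infty$, then $\ell_{p(E)}$ and $\ell_{q(E)}$ are finitely representable in $E$ \cite{MP}. If $p(E)>1$, then $E$ and $E^*$ are $K$-convex, and $p(E^*)=q(E)'$, $q(E^*)=p(E)'$ \cite{P}.
\item[(P4)] If $T$ is a finite rank operator defined on $E^*$, there is a weak* continuous $T'$ which agrees with $T$ on a prescribed finite dimensional subspace and satisfies $T'(B_{E^*})\subset2T(B_{E^*})$. This is a form of local reflexivity \cite{JRZ}.
\end{enumerate}

Let $1\le p<\infty$, $p\ne2$, and $\alpha=|1/p-1/2|$. We denote by $\mathcal S_p$ the class of finite dimensional subspaces of spaces $L_p(\mu)$. If $\ell_p$ is finitely representable in $E$, then for all $P\in\mathcal S_p$, $D$ and $G$ there is an operator
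\begin{equation}\label{embed}
J:P\to G_\perp\quad\text{with}\quad\|Jz\|\le\|z\|\le6\operatorname{dist}(Jz,D).
\end{equation}
Indeed, enlarge $G$ so that it $2$-norms $D$. Then $\|x\|\le3\operatorname{dist}(x,D)$ on $G_\perp$, and $L_p$ is still finitely representable in $G_\perp$.

The first lemma is a product version of the partitions used by Szankowski in \cite{Sz78}. Let $H_k$ be the space of real functions on $\{0,1\}^k$, with unit vectors $e_j$, and let $H_0=\R$. For $S\subset\N$, an \emph{$S$-fibre} is a subset of $\{0,1\}^k$ obtained by fixing the coordinates outside $S$. Let $H_k^S$ be $H_k$ with the lattice norm
$$|h|_S=\Big(\sum_A\|h1_A\|_2^p\Big)^{1/p},$$
where $A$ runs over the $S$-fibres if $p>2$, and over the $(\N\setminus S)$-fibres if $p<2$. The last coordinate gives a decomposition $H_{k+1}=H_k\oplus H_k$ whose injections and projections are contractive for every $|\cdot|_S$. For $P\subset L_p(\mu)$ finite dimensional, we norm $H_k^S\otimes P$ as a subspace of $L_p(\mu;H^S_k)$. This space is isometric to a member of $\mathcal S_p$, and its norm and dual norm are multiplicative on elementary tensors. Put $S_c=\{i\in\N:i\equiv c\bmod 10\}$ for $0\le c\le9$.

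\begin{lemma}\label{fibres}
Let $s=|S\cap\{1,\dots,k\}|$. There is a random pair $(h^*,h)\in H_k^*\times H_k$ such that $\E\,h^*\otimes h=2^{-k}\id$, the norm of $h^*$ in $(H_k^S)^*$ is $2^{-\alpha s}$, and $|h|_{S'}=1$ for every $S'$ disjoint from $S$.
\end{lemma}

\begin{proof}
Choose an $S$-fibre uniformly, and let $g$ have independent random signs on it and vanish elsewhere. Then $\E\,g\otimes g=2^{s-k}\id$. If $p<2$, we have $|g|_{S'}=2^{s/2}$ and the norm of $g$ in $(H^S_k)^*$ is $2^{s/p'}$. If $p>2$, these numbers are $2^{s/p}$ and $2^{s/2}$. In both cases their product is $2^{s(1-\alpha)}$. Take $h=g/|g|_{S'}$ and $h^*=2^{-s}|g|_{S'}\,g$.
\end{proof}

The next lemma says that, if a subspace is not locally complemented, then an operator of trace one can vanish on it and yet almost take values in it. What matters is that the bound $2$ does not depend on $\e$.

\begin{lemma}\label{separation}
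Let $P_0$ and $K$ be subspaces of a Banach space $P$. Suppose that a subspace $K_0\subset K\cap P_0$ has finite codimension in $K$ and is not locally complemented in $P_0$. For every $\e>0$ there are $\theta\in K^\perp\otimes P_0$ and $\tau\in P^*\otimes K_0$ such that
$$\tr\theta=1,\qquad\nu(\tau:P\to K_0)<2,\qquad\nu(\theta-\tau:P\to P_0)<\e.$$
\end{lemma}

\begin{proof}
Since $K_0$ has infinite codimension in $P_0$, we have $P_0\not\subset K$. So the affine set $\mathcal A=\{\theta\in K^\perp\otimes P_0:\tr\theta=1\}$ is nonempty. Suppose that it lies at positive distance from the convex set $\mathcal B=\{\tau\in P^*\otimes K_0:\nu(\tau:P\to K_0)<2\}$. Then some bounded functional $\varphi$ on $P^*\pt P_0$ satisfies $\sup_{\mathcal B}\varphi<\inf_{\mathcal A}\varphi$. It is a positive constant on $\mathcal A$, and we normalize this constant to be $1$.

Write $\varphi(f\otimes z)=\langle az,f\rangle$ with $a:P_0\to P^{**}$. As $\varphi$ is the trace on $K^\perp\otimes P_0$, the formula $uz=z-az$ defines an operator $u:P_0\to K^{\perp\perp}=K^{**}$. As $\varphi\le1$ on $\mathcal B$, we have $\|a|_{K_0}\|\le1/2$.

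Let $\bar u:P_0^{**}\to K^{**}$ be the weak* continuous extension of $u$. Its restriction to $K_0^{**}$ is within $1/2$ of the inclusion $K_0^{**}\to K^{**}$. All the operators on the segment joining these two are bounded below, so they have the same finite index. Hence $\bar u|_{K_0^{**}}$ has a bounded left inverse $v$. Then $v\bar u$ projects $P_0^{**}$ onto $K_0^{**}$, a contradiction.
\end{proof}

Pisier \cite{P} used the Rademacher projection to find complemented copies of $\ell_p^n$ in $K$-convex spaces whose best type is attained. We need a variant without that assumption, which may well be known.

\begin{lemma}\label{complemented}
Suppose that $p(E)>1$ and $E$ is not near Hilbert. There is $p\in(1,\infty)\setminus\{2\}$ such that $\ell_p$ is finitely representable in $E$ and the following holds. For each $\gamma>0$ there is $C$ such that, for all $n$, $D$ and $G$, there are operators $I:\ell_p^n\to G_\perp$ and $R:E\to\ell_p^n$ with
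$$RI=\id,\qquad R|_D=0,\qquad\|I\|\|R\|\le Cn^\gamma.$$
\end{lemma}

\begin{proof}
Assume first that $p=p(E)<2$. Fix $r>p'$ and put $\eta=1/p'-1/r$. The constants $C$ below depend only on $E$ and $r$. Let $l=\lceil n^{1/\alpha}\rceil$ and $N=2nl$. Apply (\ref{embed}) to $\ell_p^N$, and label the images of the unit vectors $x_{a,i}$, where $1\le a\le2n$ and $i\in\mathbb Z_l$.

For each choice of signs $\epsilon$ there is $f_\epsilon\in D^\perp$ with $f_\epsilon(x_{a,i})=\epsilon_{a,i}$ and $\|f_\epsilon\|\le6N^{1/p'}$. The functionals $x^*_{a,i}=\E\,\epsilon_{a,i}f_\epsilon\in D^\perp$ are biorthogonal to the $x_{a,i}$. By $K$-convexity and Kahane's inequality,
\begin{equation}\label{rad}
\Big(\E\Big\|\sum\epsilon_{a,i}x^*_{a,i}\Big\|^r\Big)^{1/r}\le CN^{1/p'}.
\end{equation}

Choose $i_a\in\mathbb Z_l$ independently and uniformly, and put $y_a^*=x^*_{a,i_a}$. The $l$ sums $\sum_a\epsilon_{a,i_a+s}x^*_{a,i_a+s}$, $s\in\mathbb Z_l$, are identically distributed and partition the sum in (\ref{rad}). Since $E^*$ has cotype $r$,
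$$\E\Big\|\sum_a\epsilon_ay_a^*\Big\|\le Cl^{-1/r}N^{1/p'}\le Cn^{1/p'}l^\eta.$$
For $x\in B_E$, the Cauchy--Schwarz inequality and (\ref{rad}) give
$$\E\sum_a|y_a^*(x)|=l^{-1}\sum_{a,i}|x^*_{a,i}(x)|\le Cl^{-1}N^{1/2+1/p'}=2CnN^{-\alpha}\le 2C.$$
By symmetrization and the contraction principle \cite[Lemma 6.3, Thm.~4.12]{LTal},
$$\E\sup_{x\in B_E}\sum_a|y_a^*(x)|\le\sup_{x\in B_E}\E\sum_a|y_a^*(x)|+4\,\E\Big\|\sum_a\epsilon_ay^*_a\Big\|\le Cn^{1/p'}l^\eta.$$
So for some choice of the $i_a$, the operator $\ell_\infty^{2n}\to E^*$ given by $e_a\mapsto y_a^*$ has norm at most $Cn^{1/p'}l^\eta$.

Since $E^*$ has a cotype smaller than $r$, Maurey's theorem \cite[Thm.~11.14]{DJT} bounds the $r$-summing norm of this operator by a constant times its norm. Pietsch's theorem then gives a probability vector $(\mu_a)$ with
$$\Big\|\sum t_ay^*_a\Big\|\le Cn^{1/p'}l^\eta\Big(\sum\mu_a|t_a|^r\Big)^{1/r}.$$
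Keep $n$ indices with $\mu_a\le1/n$. For $t$ supported on them, the right side is at most $C(nl)^\eta\|t\|_{p'}$. The corresponding vectors and functionals define $I$ and $R$, and it remains to take $r$ close to $p'$.

If $p(E)=2$, put $p=q(E)$ and apply the first part to $E^*$, with $D$ and $G$ interchanged. Make the operator $E^*\to\ell_{p'}^n$ weak* continuous by (P4), and transpose. In both cases finite representability follows from (P3).
\end{proof}

\section{Results for $\mathcal L_1$-spaces}

Consider an exact sequence $0\to Y\to E\to X\to0$ in which $X$ has the BAP. Lusky \cite{Lu} proved that $Y$ has the BAP when $E=\ell_1$. Figiel, Johnson and Pe\l czy\'nski \cite{FJP} treated $\mathcal L_1$-spaces $E$ under the assumption that $X^*$ has the BAP, and Castillo and Moreno \cite[Thm.~2.1]{CM} removed that assumption. On the other hand, $Y$ can fail the AP when $E=c_0$ (see \cite[Section 3]{CM}), when $E=\ell_p$ with $2<p<\infty$ (Szankowski \cite{Sz09}), and when $E$ is an infinite dimensional $\mathcal L_p$-space with $1<p<2$ (Cai and Sun \cite{CS}). In the last two cases one can even have $X\simeq E$. These examples do not decide the matter for $\ell_1\oplus\ell_2$, $L_1/H^1$, the trace class or the subspaces of $\ell_1$.

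We show that, among separable spaces which are not near Hilbert, the theorem of Castillo and Moreno holds only for $\mathcal L_1$-spaces. The failure of the AP is detected, following Enflo \cite{E}, by a sequence of tensors of trace one. They are arranged in a chain like that of \cite{Sz78}. A chain inside $\ell_1$ also destroys the AP of the quotient. The new step is to cut it infinitely often and to reconnect the pieces through $E$, by operators so small that the quotient keeps an FDD. The connections are made with the following device.

\begin{defn}
A \emph{$\delta$-junction} on $E$, for the exponent $p$, consists of a finite dimensional space $F$, an operator $T:E\to F$, a finite dimensional subspace $U\subset E$, spaces $P_1,\dots,P_9\in\mathcal S_p$, operators $q_c:P_c\to F$, and a linear map $\beta=(\beta_0,\dots,\beta_9)$ from $F$ into
$$Z=\{(z_0,\dots,z_9)\in U\times P_1\times\dots\times P_9:\ Tz_0=q_1z_1=\dots=q_9z_9\}.$$
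We give $Z$ the norm $\max_i\|z_i\|$, and write $Z_c$ for $Z$ with the seminorm $\max_{i\ne c}\|z_i\|$. It is required that, for $1\le c\le9$:
\begin{enumerate}
\item[(J1)] the operator $t=T\beta_0=q_c\beta_c$ has trace $1$;
\item[(J2)] $T(B_E)\subset\delta\,q_c(B_{P_c})$;
\item[(J3)] $\nu(\beta q_c:P_c\to Z_c)\le\delta$.
\end{enumerate}
\end{defn}

We assemble junctions from $2^k$ simpler pieces.

\begin{lemma}\label{assemble}
Let $P$ be a finite dimensional $\ell_p$-space. For each $j\in\{0,1\}^k$ let there be given finite dimensional spaces $F_j$ and $U_j\subset E$, operators $T_j:E\to F_j$ and $r_j:P\to F_j$, an operator
$$\sigma_j=(\sigma_j',\sigma_j''):F_j\to W_j=\{(x,z)\in U_j\oplus_\infty P:T_jx=r_jz\},$$
and random elements $\phi_j\in P^*$, $\kappa_j\in\ker r_j$, all defined on one probability space. Assume that
\begin{enumerate}
\item[(i)] $T_j(B_E)\subset r_j(B_P)$, $\tr(r_j\sigma_j'')=1$, and $T_jU_l=0$ for $l\ne j$;
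\item[(ii)] $\|\max_j|\phi_j|\|_{p'}\le\lambda$ and $\|\max_j|\kappa_j|\|_p\le1$;
\item[(iii)] $\nu(\sigma_jr_j-\E\,\phi_j\otimes(0,\kappa_j):P\to W_j)\le\e$.
\end{enumerate}
If $0<\delta\le1$ and $\lambda2^{-\alpha\lfloor k/10\rfloor}+2^k\e/\delta\le\delta$, then there is a $\delta$-junction with $U=\sum U_j$, $\ker T=\bigcap\ker T_j$ and $\nu(\beta q_c:P_c\to Z)\le\lambda+\delta$ for all $c$.
\end{lemma}

\begin{proof}
Put $F=\bigoplus F_j$, $T=2^{-k}\delta(T_j)_j$, $P_c=H_k^{S_c}\otimes P$ and $q_c(\sum e_j\otimes z_j)=(r_jz_j)_j$. By (i), the formula
$$\Lambda_j(x,z)=(2^k\delta^{-1}x,\ e_j\otimes z,\dots,e_j\otimes z)$$
defines an operator $W_j\to Z$, of norm at most $2^k/\delta$. Set $\beta(f_j)_j=2^{-k}\sum_j\Lambda_j\sigma_jf_j$. Conditions (J1) and (J2) follow from (i). By (iii), up to a remainder with $\nu(\,\cdot:P_c\to Z)\le2^k\e/\delta$, the operator $\beta q_c$ equals
$$2^{-k}\sum_j\E\,(e_j^*\otimes\phi_j)\otimes\Lambda_j(0,\kappa_j).$$
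This gives the bound $\lambda+\delta$.

Now take $(h^*,h)$ from Lemma \ref{fibres} for $S=S_c$, independent of all the $\phi_j$ and $\kappa_j$. Since $\E\,h^*_jh_l$ is $2^{-k}$ for $j=l$ and $0$ otherwise, the last operator is also
$$\E\,\Big(\sum_jh_j^*e_j^*\otimes\phi_j\Big)\otimes\Big(\sum_jh_j\Lambda_j(0,\kappa_j)\Big).$$
The norms $|\cdot|_S$ are lattice norms, so by (ii) the first factor has norm at most $\lambda2^{-\alpha\lfloor k/10\rfloor}$ in $P_c^*$. The second factor has zero coordinate in $U$, and for $i\ne c$ its coordinate in $P_i$ has norm at most $|h|_{S_i}=1$. This proves (J3).
\end{proof}

\begin{lemma}\label{exist}
In each of the following cases there is, for all $0<\delta\le1$, $D$ and $G$, a $\delta$-junction on $E$ with $T|_D=0$ and $U\subset G_\perp$.
\begin{enumerate}
\item $E$ is not an $\mathcal L_1$-space and $p=1$. Here one can also have
\begin{equation}\label{bounded}
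\nu(\beta q_c:P_c\to Z)\le3\qquad(1\le c\le 9).
\end{equation}
\item $E$ and $p$ are as in Lemma \ref{complemented}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $k$, and then $0<\e<1$, so that the numerical condition of Lemma \ref{assemble} holds with $\lambda=2$. We first build one piece.

Let $E_0=G_\perp$ and $P_0=\ell_1(B_{E_0})$. Let $I:P_0\to E_0$ be the canonical quotient map and $K_0$ its kernel. By (P2), $K_0$ is not locally complemented in $P_0$. Finitely supported vectors are dense in $K_0$, because the error made by a truncation can be corrected with a single atom.

Choose $x_1,\dots,x_d\in B_E$ such that the absolutely convex hull of their classes contains half the ball of $E/E_0$. Use them to extend $I$ to $\widetilde P=P_0\oplus_1\ell_1^d$. Then $B_E\subset5I(B_{\widetilde P})$. The space $K=I^{-1}(D)$ contains $K_0$ with finite codimension, and $K^\perp=I^*(D^\perp)$. Lemma \ref{separation} gives
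$$\theta=\sum_{i=1}^sI^*x_i^*\otimes z_i,\qquad\tau=\E\,\phi\otimes\kappa,$$
where $x_i^*\in D^\perp$, $z_i\in P_0$, $\tr\theta=1$, $\|\phi\|\le2$, $\kappa\in K_0$, $\|\kappa\|=1$ and $\nu(\theta-\tau:\widetilde P\to P_0)<\e/6$. After a small perturbation we may assume that the $z_i$ and the values of $\kappa$ are finitely supported.

Put $F=\R^s$, $T=\frac16(x_i^*)_i$ and $r=6TI$, so that $T(B_E)\subset\frac56r(B_{\widetilde P})$. As $r$ has finite rank, there is a finite set $\Gamma$ of coordinates, containing all the above supports, such that $P=\ell_1(\Gamma)$ satisfies $T(B_E)\subset r(B_P)$. Restrict $r,\theta,\tau$ and $\phi$ to $P$, and let $U=I(P\cap P_0)$. The map $\Lambda z=(6Iz,z)$ sends $P\cap P_0$ into $W=\{(x,z)\in U\oplus_\infty P:Tx=rz\}$ and has norm at most $6$. Define $\sigma e_i=\Lambda z_i$. Then $\sigma r=\Lambda\theta$ and $\Lambda\kappa=(0,\kappa)$. Since $P\cap P_0$ is $1$-complemented in $P_0$,
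$$\tr(r\sigma'')=1,\qquad\nu(\sigma r-\E\,\phi\otimes(0,\kappa):P\to W)\le\e.$$

Repeat this for each $j\in\{0,1\}^k$. Each time, add the previous spaces $U_l$ to $D$ and the coordinates of the previous $T_l$ to $G$. This gives $T_jU_l=0$ for $l\ne j$.

The pieces live on different spaces $\ell_1(\Gamma_j)$, and we transfer them to the common space $P=\ell_1(\prod_j\Gamma_j)$. Take the pairs $(\phi_j,\kappa_j)$ independent. Let $m_j:P\to\ell_1(\Gamma_j)$ be the marginal map, and let $\iota_jz=z\otimes\bigotimes_{l\ne j}\E|\kappa_l|$. Both are contractive, and $m_j\iota_j=\id$. Replace $r_j$, $\sigma_j''$, $\phi_j$ and $\kappa_j$ by
$$r_jm_j,\qquad\iota_j\sigma_j'',\qquad\bar\phi_j=\phi_jm_j,\qquad\bar\kappa_j=\kappa_j\otimes\bigotimes_{l\ne j}|\kappa_l|.$$
Condition (i) is preserved, and $m_j\bar\kappa_j=\kappa_j\in\ker r_j$. All the $\bar\kappa_j$ have the same modulus, of norm one, so (ii) holds. By independence,
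$$\E\,\bar\phi_j\otimes\bar\kappa_j=\iota_j(\E\,\phi_j\otimes\kappa_j)m_j,$$
so (iii) is preserved. Lemma \ref{assemble} applies.

(2) The space $\ell_{p'}$ contains an uncomplemented copy of itself, by \cite{R} for $p'>2$ and by \cite{BDGJN} for $p'<2$. Thus there is a contractive surjection $r:\ell_p\to\ell_p$ whose kernel is not locally complemented. Fix $A\ge1$ with $\|r^*f\|\ge2\|f\|/A$ for all $f$. Choose an integer $s$ with $3\cdot2^{-\alpha s}<1$, and put $\e_0=(4A2^{10s})^{-1}$.

Apply Lemma \ref{separation} with $P=P_0=\ell_p$, $K=K_0=\ker r$ and $\e_0$. After a perturbation, $\theta$ factors through the first $d$ coordinates of $r$, for some $d$. Discard the other coordinates of $r$. The kernel now has finite codimension, so finitely supported vectors are dense in it. Perturbing again and restricting to a large $\ell_p^N$, we obtain $r:\ell_p^N\to\ell_p^d$ and $\sigma:\ell_p^d\to\ell_p^N$ such that
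$$\|f\|/A\le\|r^*f\|\le\|f\|,\qquad\theta=\sigma r=\tau+\rho,\qquad\tr\theta=1,$$
with $\nu(\tau:\ell_p^N\to\ker r)<2$ and $\nu(\rho)<\e_0$. In particular $\nu(\theta)\le3$.

Take $n$-th tensor powers on $P=\ell_p^{N^n}$. Applying the estimates for $r^*$ in one variable at a time, we see that $r^{\otimes n}$ is contractive and that $r^{\otimes n}(B_P)$ contains the ball of radius $A^{-n}$. Also
$$\theta^{\otimes n}=\rho^{\otimes n}+\sum_{i=1}^n\rho^{\otimes(i-1)}\otimes\tau\otimes\theta^{\otimes(n-i)}=\rho^{\otimes n}+\E\,\phi\otimes\kappa,$$
where $\nu(\rho^{\otimes n})\le\e_0^n$, $\|\phi\|\le3^n$, $\|\kappa\|\le1$ and $r^{\otimes n}\kappa=0$.

Choose $\gamma>0$ with $(2^{10s}d)^\gamma\le2$, and let $k=10sn$. Apply Lemma \ref{complemented} to the $\ell_p$-sum of $2^k$ copies $F_j$ of $\ell_p^{d^n}$. We may normalize so that $\|R\|=A^{-n}$ and $\|I\|\le C(2A)^n$, where $C\ge1$ is independent of $n$. Let $T_j$ be the components of $R$, and put
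$$U_j=I(F_j),\quad r_j=r^{\otimes n},\quad\sigma_j=(I|_{F_j}r^{\otimes n}\sigma^{\otimes n},\sigma^{\otimes n}),\quad(\phi_j,\kappa_j)=(\phi,\kappa).$$
Then (i)--(iii) hold with $\lambda=3^n$ and $\e=C(2A\e_0)^n$. Since
$$\lambda2^{-\alpha k/10}+2^k\e/\delta=(3\cdot2^{-\alpha s})^n+C2^{-n}/\delta,$$
Lemma \ref{assemble} applies for large $n$.
\end{proof}

We now build the chain. Suppose that for each $m\ge1$ we have a $\delta_m$-junction, with data $F_m,T_m,U_m,t_m$, and an integer $\bar k_m\ge3$. Let $(k(n),m(n))_{n\ge1}$ be the sequence
$$(0,1),(1,1),\dots,(\bar k_1,1),(\bar k_1,2),\dots,(1,2),(0,2),(1,2),\dots,(\bar k_2,2),(\bar k_2,3),\dots$$
and let $n_m$ be the position of $(0,m)$. Put $V_n=H_{k(n)}\otimes F_{m(n)}$ and $\hat t_n=\id\otimes t_{m(n)}$. Thus $V_{n_m}=F_m$. We define spaces $M_n\in\mathcal S_p$ and maps
$$\pi_n=(\pi_n^-,\pi_n^+):M_n\to V_n\oplus V_{n+1},\qquad L_n:V_n\oplus V_{n+1}\to M_n$$
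with $\pi_nL_n=\hat t_n\oplus\hat t_{n+1}$. Recall that a real matrix of trace zero has zero diagonal in a suitable basis. Fix such a basis $u_1,u_2,u_3$ of $\R^3$ for $\omega=\operatorname{diag}(-1,\frac12,\frac12)$.

Call $n$ \emph{ordinary} if $m(n)=m(n+1)$. Then $\{k(n),k(n+1)\}=\{k,k+1\}$ for some $k$. We identify $H_{k(n)}\oplus H_{k(n+1)}$ with $H_k\otimes\R^3$, listing the summand $H_k$ first. The map $(-2^{-k(n)})\oplus2^{-k(n+1)}$ becomes $\pm2^{-k}\id\otimes\omega$. Let $c(n,i)=3\bar n+i$, where $\bar n\in\{0,1,2\}$ is the residue of $n$ modulo $3$. Using the junction $m(n)$, put
$$M_n=\Big(\bigoplus_{i=1}^3H_k^{S_{c(n,i)}}\otimes P_{c(n,i)}\Big)_p.$$
On the $i$-th summand let $\pi_n(h\otimes z)=h\otimes u_i\otimes q_{c(n,i)}z$. Let $L_n(h\otimes u_i\otimes f)$ be the element $h\otimes\beta_{c(n,i)}f$ of that summand.

Call $n$ a \emph{peak} if $m(n)=m$ and $m(n+1)=m+1$. Then $V_n\oplus V_{n+1}=H_{\bar k_m}\otimes(F_m\oplus F_{m+1})$. Independently of $\bar k_m$, fix a basis $(u_i')$ in which $(-t_m)\oplus t_{m+1}$ has zero diagonal, and as many disjoint infinite sets $S_i'\subset S_0$. Put $M_n=(\bigoplus_iH_{\bar k_m}^{S'_i})_p$. Let $\pi_nh=h\otimes u_i'$ on the $i$-th summand, and let $L_n=\pi_n^{-1}(\hat t_n\oplus\hat t_{n+1})$.

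Let $\M$ be the space of finitely supported families $((y_n),(x_m))$, with $y_n\in M_n$ and $x_m\in U_m$, such that
\begin{equation}\label{match}
\pi^+_{n-1}y_{n-1}=\pi_n^-y_n\quad(n\ge2),\qquad\pi^-_{n_m}y_{n_m}=T_mx_m\quad(m\ge1).
\end{equation}
Its norm is $\sum\|y_n\|+\sum\|x_m\|$. For $n\ge2$ define $b_n:V_n\to\M$ by giving $b_nv$ the coordinates
$$y_{n-1}=2^{-k(n)}L_{n-1}(0,v),\qquad y_n=2^{-k(n)}L_n(v,0),\qquad x_m=\beta_0v\ \text{ if }n=n_m,$$
and no others. Finally, let
$$w_n=b_{n+1}\pi_n^+-b_n\pi_n^-:M_n\to\M.$$

\begin{lemma}\label{chain}
Suppose that $\sum\delta_m<\infty$. If each $\bar k_m$ is large enough, depending only on the junctions $m$ and $m+1$, then $\sum_{n\ge2}\nu(w_n)<\infty$.
\end{lemma}

\begin{proof}
The $M_n$-coordinate of $w_n$ is $L_n((-2^{-k(n)})\oplus2^{-k(n+1)})\pi_n$. By the choice of the bases, it maps each summand of $M_n$ into the sum of the other summands. We estimate $w_n$ on one summand at a time.

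Suppose first that $n-1$, $n$ and $n+1$ are ordinary. They use the same junction $m$, and their nine indices $c(l,j)$ are distinct. Consider the $i$-th summand $H_k^{S_c}\otimes P_c$ of $M_n$. For $h\in H_k$ write
$$\pm h\otimes\omega u_i=(h',h'')\in H_{k(n)}\oplus H_{k(n+1)},$$
with the sign found above. For $l=n-1,n,n+1$, respectively, expand $(0,h')$, $(h',h'')$, $(h'',0)$ in $H_{k(l)}\oplus H_{k(l+1)}$ as $\sum_jh_{l,j}\otimes u_j$. Then $h_{n,i}=0$, and $|h_{l,j}|_S\le C|h|_S$ for every $S$, with $C$ absolute.

For $\zeta=(z_0,\dots,z_9)\in Z$, let $\Phi(h,\zeta)$ have $h_{l,j}\otimes z_{c(l,j)}$ in the $j$-th summand of $M_l$. If $n_m=n$ or $n_m=n+1$, then $h'$ or $h''$, respectively, is a scalar, and we add the coordinate $x_m=h'z_0$ or $x_m=h''z_0$. The equations defining $Z$ imply (\ref{match}). So $\Phi$ is a bilinear map into $\M$, and
$$\|\Phi(h,\zeta)\|\le C\max_{c'\ne c}|h|_{S_{c'}}\,\|\zeta\|_{Z_c},\qquad w_n(h\otimes z)=2^{-k}\Phi(h,\beta q_cz).$$
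Take a representation $\beta q_c=\sum_az_a^*\otimes\zeta_a$, and the pair $(h^*,h)$ of Lemma \ref{fibres} for $S_c$. On our summand,
$$w_n=\E\sum_a(h^*\otimes z^*_a)\otimes\Phi(h,\zeta_a).$$
By (J3), $\nu(w_n)\le C\delta_m2^{-\alpha\lfloor k/10\rfloor}$. For a given $m$ each $k$ occurs at most twice, so these terms have finite sum.

There remain the peak between the junctions $m$ and $m+1$ and its two neighbours. Let $n$ be one of these three indices. Let $H_k^S\otimes P$ be a summand of $M_n$, with $P=\R$ at the peak. Then $k\ge\bar k_m-1$. The vector $w_n(h\otimes z)$ has no coordinate in this summand or in any $U_l$. Its coordinates lie in summands $H_{k'}^{S'}\otimes P'$ of $M_{n-1}$, $M_n$ and $M_{n+1}$ with $S'\cap S=\emptyset$.

After multiplication by $2^k$, each of these coordinates is a sum of boundedly many elementary tensors. Their first factors come from $h$ through the injections and projections between consecutive spaces $H_l$. Their second factors come from $z$ through a finite family of linear maps determined by the two junctions. Hence
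$$\|w_n(h\otimes z)\|\le C_m2^{-k}\max_{S'}|h|_{S'}\|z\|,$$
with $C_m$ independent of $\bar k_m$. Lemma \ref{fibres} and an Auerbach basis of $P$ show that the restriction of $w_n$ to the summand has $\nu$ at most
$$C_m(\dim P)\,2^{-\alpha|S\cap\{1,\dots,k\}|}.$$
This tends to $0$ as $\bar k_m\to\infty$, and the number of summands does not depend on $\bar k_m$. So the three terms add up to at most $2^{-m}$ when $\bar k_m$ is large.
\end{proof}

From now on the $\bar k_m$ are chosen in this way.

\begin{lemma}\label{criterion}
Let $Y$ be a Banach space and $J:\M\to Y$ an operator. Let $\eta_n:Y\to M_n$ be uniformly bounded operators such that $\eta_nJ$ is the coordinate $y_n$. Put $d_n=\pi_n^-\eta_n-\pi^+_{n-1}\eta_{n-1}$. If $\sum_{n\ge2}\nu(b_nd_n)<\infty$, then $Y$ fails the AP.
\end{lemma}

\begin{proof}
Let $a_n=b_n\pi_n^-\eta_n\in Y^*\otimes\M$. Then $a_{n+1}-a_n=w_n\eta_n+b_{n+1}d_{n+1}$, so $(a_n)$ is a Cauchy sequence for $\nu$. Hence $Ja_n$ converges to some $u\in Y^*\pt Y$. We have
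$$\tr(Ja_n)=\tr(\pi_n^-\eta_nJb_n)=2^{-k(n)}\tr\hat t_n=1,$$
so $\tr u=1$. For $y\in Y$, the sequence $(a_ny)$ is Cauchy in $\M$ and its supports go to infinity. It therefore tends to $0$. Thus $u$ defines the zero operator, and (P1) applies.
\end{proof}

We cut the chain at the positions $n_m$. Let $N_m\in\mathcal S_p$ be the subspace of $(\bigoplus_{n_m\le n<n_{m+1}}M_n)_p$ defined by the equations $\pi_{n-1}^+y_{n-1}=\pi_n^-y_n$ for $n_m<n<n_{m+1}$. Define
$$\Pi_m:N_m\to F_m\oplus F_{m+1},\qquad\Pi_my=(\pi^-_{n_m}y_{n_m},\ \pi^+_{n_{m+1}-1}y_{n_{m+1}-1}),$$
and put $K_m=\ker\Pi_m$.

Let $x\in E$. Expand $(T_mx,0)\in V_{n_m}\oplus V_{n_m+1}=\R^3\otimes F_m$ in the basis $(u_i)$. By (J2), it has a preimage under $\pi_{n_m}$ of norm at most $C_0\delta_m\|x\|$, where $C_0\ge1$ is absolute. The same applies at the other end of $N_m$. We fix $\delta_m=4^{-m}/C_0$ for the rest of the paper. Then for every $x\in E$ there is $y\in N_m$ with
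\begin{equation}\label{small}
\Pi_my=(T_mx,T_{m+1}x),\qquad\|y\|\le2\cdot4^{-m}\|x\|.
\end{equation}

\begin{thm}\label{main}
Let $E$ be a separable Banach space which is not near Hilbert. The following are equivalent.
\begin{enumerate}
\item $E$ is an $\mathcal L_1$-space.
\item Every subspace $Y$ such that $E/Y$ has the BAP has the BAP.
\item Every subspace $Y$ such that $E/Y$ has the AP has the AP.
\item Every subspace $Y$ such that $E/Y$ has an FDD has the AP.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (1)$\Rightarrow$(2) is \cite[Thm.~2.1]{CM}, and each of (2), (3) implies (4).

The implication (1)$\Rightarrow$(3) is the counterpart of a result of \cite{FJ} for $\mathcal L_\infty$-spaces. Let $Q:E\to X=E/Y$ be the quotient map, and let $u\in Y^*\pt Y$ define the zero operator. Extending its functionals gives $u_1\in E^*\pt E$, with the same trace, whose operator vanishes on $Y$ and takes values in $Y$. As $E$ has the AP, the image of $u_1$ in $Y^*\pt E$ is zero. As $E^*$ is injective, the sequence
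$$0\to X^*\pt E\to E^*\pt E\to Y^*\pt E\to0$$
is exact. So $u_1=\sum Q^*f_i\otimes x_i$ with $\sum\|f_i\|\|x_i\|<\infty$. The tensor $\sum f_i\otimes Qx_i$ defines the zero operator on $X$ and has trace $\tr u$. If $X$ has the AP, then $\tr u=0$.

We prove (4)$\Rightarrow$(1). Suppose that $E$ is not an $\mathcal L_1$-space. Take $p=1$ if $p(E)=1$, and take $p$ from Lemma \ref{complemented} otherwise. In both cases $\ell_p$ is finitely representable in $E$ and Lemma \ref{exist} applies. Choose the first junction. At step $m\ge1$ make the following choices, in this order.
\begin{enumerate}
\item[(a)] Choose the junction $m+1$ so that all the earlier operators $T_l,R_l$ vanish on $U_{m+1}$, and $T_{m+1}$ vanishes on all the earlier spaces $U_l,J_lN_l,D_l$. Then choose $\bar k_m$, which determines $N_m$.
\item[(b)] By (\ref{embed}) and the Hahn--Banach theorem, choose a contraction $J_m:N_m\to E$ and an operator $R_m$ from $E$ into a finite dimensional $\ell_\infty$-space, with $\|R_m\|\le7$ and $\|R_mJ_my\|\ge\|y\|$. Again we require that all the earlier $T_l,R_l$ vanish on $J_mN_m$, and that $R_m$ vanish on all the earlier $U_l,J_lN_l,D_l$.
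\item[(c)] Choose a finite dimensional $D_m\subset E$ such that for each $x\in E$ there is $d\in D_m$ with $\|d\|\le2\|x\|$ and $R_ld=R_lx$ for all $l\le m$. We may assume that the $D_m$ increase and have dense union.
\end{enumerate}

Define
$$Y=\{x\in E:\ \forall m\ \exists y^m\in N_m\text{ with }R_mx=R_mJ_my^m,\ \Pi_my^m=(T_mx,T_{m+1}x)\}.$$
This is a closed subspace of $E$. For $x\in Y$ the vectors $y^m$ are unique and satisfy $\|y^m\|\le7\|x\|$. Their coordinates define uniformly bounded operators $\eta_n:Y\to M_n$, and all the $d_n$ vanish. Given an element of $\M$, group its coordinates $y_n$ into vectors $y^m\in N_m$ and send it to $\sum J_my^m+\sum x_m$. By (a), (b) and (\ref{match}), this defines a contraction $J:\M\to Y$ such that $\eta_nJ$ is the coordinate $y_n$. By Lemma \ref{criterion}, $Y$ fails the AP.

It remains to find an FDD of $E/Y$. Let $\bar R_m:E\to R_m(E)/R_mJ_m(K_m)$ be induced by $R_m$, and let
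$$\rho:E\to X=E\Big/\bigcap_m\ker\bar R_m$$
be the quotient map. We identify $\rho x$ with the sequence $(\bar R_mx)_m$ and argue as Johnson and Rosenthal do for weak* basic sequences \cite{JR}. If $d$ is as in (c), then $\rho d$ is the truncation of $\rho x$ to its first $m$ terms, since $R_lD_m=0$ for $l>m$. So the truncations are commuting finite rank projections on $X$, of norm at most $2$. Their ranges $\rho(D_m)$ increase and have dense union. Thus $X$ has an FDD.

For $x\in E$ put $\Delta_mx=\rho J_my$, where $y\in N_m$ is any solution of $\Pi_my=(T_mx,T_{m+1}x)$. This is well defined and linear, because $\rho J_mK_m=0$. By (\ref{small}), $\sum\|\Delta_m\|\le2/3$. Hence $Q=\rho-\sum\Delta_m$ maps $E$ onto $X$. The $m$-th term of $Qx$ is $\bar R_m(x-J_my)$, which vanishes exactly when $R_mx\in R_mJ_m(y+K_m)$. So $\ker Q=Y$ and $E/Y\simeq X$.
\end{proof}

Separability was used only for the density in (c). A kernel without the AP in a space with the AP has infinite codimension, so the failure of (4) for such a space includes the existence of an infinite dimensional separable quotient.

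Some near Hilbert spaces must be excluded, and not only $\ell_2$: there are reflexive non-Hilbertian spaces all of whose subspaces have the AP, hence the BAP \cite{JS}. The hypothesis on type and cotype in Theorem \ref{main} is exactly the one under which \cite{Sz78} produces a subspace without the AP. A similar alternative, between $\mathcal L_\infty$-spaces and near Hilbert spaces, was found by Castillo and Plichko \cite{CP} for the extension of operators.

\medskip
\noindent\textbf{Question.} If a separable near Hilbert space satisfies (2), must all its subspaces have the BAP? We have not been able to decide this.
\medskip

Both restrictions on $E$ disappear if one adds a copy of $\ell_1$, or places $E$ at the end of the exact sequence.

\begin{thm}\label{general}
For an arbitrary Banach space $E$ the following are equivalent.
\begin{enumerate}
\item $E$ is an $\mathcal L_1$-space.
\item In every exact sequence $0\to Y\to E\oplus\ell_1\to X\to0$ in which $X$ has the BAP, $Y$ has the AP.
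\item In every exact sequence $0\to X\to Y\to E\to0$ in which $X$ has the BAP, $Y$ has the AP.
\item In every exact sequence $0\to Y\to X\to E\to0$ in which $X$ has the BAP, $Y$ has the AP.
\end{enumerate}
\end{thm}

\begin{proof}
If (1) holds, then $Y$ even has the BAP, by \cite{CM} in (2) and by Godefroy and Saphar \cite{GS} in (3) and (4). Suppose that (1) fails. Take $p=1$, and choose successively $\delta_m$-junctions satisfying (\ref{bounded}) and $T_mU_l=0$ for $l\ne m$. Let
$$Y=\{(x,(y^m))\in E\oplus\ell_1(N_m):\ \Pi_my^m=(T_mx,T_{m+1}x)\text{ for all }m\}.$$
Lemma \ref{criterion} applies with the coordinate maps $\eta_n$ and $J((y_n),(x_m))=(\sum x_m,(y^m))$. So $Y$ fails the AP. By (\ref{small}), the sequence
$$0\to\ell_1(K_m)\to Y\to E\to0$$
is exact. Thus (3) fails.

Next choose $2$-isomorphic embeddings $J_m:N_m\to\ell_1^{s_m}$ of norm at most one. Let $\rho$ be the quotient map from $\ell_1=\ell_1(\ell_1^{s_m})$ onto $X=\ell_1(\ell_1^{s_m}/J_mK_m)$, and define $\Delta_m:E\to X$ as in the previous proof. The operator $(x,z)\mapsto\rho z-\sum\Delta_mx$ maps $E\oplus\ell_1$ onto $X$, and its kernel is isomorphic to $Y$. Thus (2) fails.

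For (4), give the sum norm to
$$N_m'=\{(x,y,x')\in U_m\times N_m\times U_{m+1}:\ \Pi_my=(T_mx,T_{m+1}x')\}.$$
Let $I:\ell_1(B_E)\to E$ be the canonical quotient map. The space $X'=\ell_1(N_m')\oplus\ell_1(B_E)$ has the BAP, and
$$Q'\big((x_m,y^m,x_m')_m,z\big)=Iz-\sum_{m\ge2}2^{-m}(x_m-x'_{m-1})$$
maps it onto $E$. We apply Lemma \ref{criterion} to $Y'=\ker Q'$. The $\eta_n$ are the coordinate maps, and $J$ is obtained by taking $x'_m=x_{m+1}$ and $z=0$.

Here $d_n=0$ unless $n=n_m$ for some $m\ge2$. Applying $T_m$ to the equation $Q'=0$ shows that $d_{n_m}$ takes the value $2^mT_mIz$. By (J2), we can write $T_mI=q_1\widetilde T_m$ with $\|\widetilde T_m:\ell_1(B_E)\to P_1\|\le\delta_m$. Moreover $b_{n_m}=\Phi_0\beta$, where $\Phi_0:Z\to\M$ is given by the formula for $b_{n_m}v$ with $z_c$ in place of $\beta_cv$. Its norm is bounded by an absolute constant $C$. By (\ref{bounded}),
$$\nu(b_{n_m}d_{n_m})\le3C\,2^m\delta_m,$$
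which is summable. So $Y'$ fails the AP, and (4) fails.
\end{proof}

\section{Dual results for $\mathcal L_\infty$-spaces}

If $E$ is an $\mathcal L_\infty$-space and $X$ is a subspace with the BAP, then $E/X$ has the BAP \cite[Thm.~2.1(a)]{FJP}. The same holds for the AP \cite{FJ}. Counterexamples in $\ell_p$ are due to Szankowski \cite{Sz09} for $1<p<2$, and to Cai and Sun \cite{CS} for $2<p<\infty$.

To obtain the converse we run the preceding constructions in $E^*$, with two adjustments. First, the operators $T_m$ can be taken weak* continuous. Indeed, start from a $(\delta_m/2)$-junction and apply (P4), keeping the values of $T$ on $D+U$. This changes neither $Z$ nor $\beta$, and at most doubles the constant in (J2). Likewise the $R_m$ can be taken weak* continuous, with $\|R_m\|\le14$.

Second, suppose that $Y=(Y_*)^*$ in Lemma \ref{criterion}. Suppose also that the $\eta_n$, and the functionals used to estimate $\nu(b_nd_n)$, are weak* continuous. Then the tensors $Ja_n$ converge in $Y_*\pt Y$. By (P1), the predual $Y_*$ fails the AP.

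\begin{thm}\label{dualmain}
Let $E$ be a Banach space, separable or not, which is not near Hilbert. The following are equivalent.
\begin{enumerate}
\item $E$ is an $\mathcal L_\infty$-space.
\item $E/X$ has the BAP for every subspace $X$ with the BAP.
\item $E/X$ has the AP for every subspace $X$ with the AP.
\item $E/X$ has the AP for every subspace $X$ with an FDD.
\end{enumerate}
\end{thm}

\begin{proof}
Only (4)$\Rightarrow$(1) remains to be proved. If $E$ is not an $\mathcal L_\infty$-space, then $E^*$ is neither an $\mathcal L_1$-space nor near Hilbert, by (P2) and (P3). Make the choices (a)--(c) of the proof of Theorem \ref{main} in $E^*$, with $T_m$ and $R_m$ weak* continuous and without the density requirement.

Let $G_m\subset E$ be the finite dimensional space of functionals which factor through $\bar R_m$. By (c), and since $R_lD_m=0$ for $l>m$,
$$\Big\|\sum_{l\le m}g_l\Big\|\le2\Big\|\sum_{l\le m'}g_l\Big\|\qquad(g_l\in G_l,\ m\le m').$$
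So the $G_m$ form an FDD of their closed span $X_*$. The map $\rho$ is the restriction from $E^*$ onto $(X_*)^*$.

Each $\Delta_m$ factors through $(T_m,T_{m+1})$, so it is weak* continuous. Hence the surjection $Q=\rho-\sum\Delta_m$ is the adjoint of an isomorphic embedding $Q_*:X_*\to E$. Its kernel $Y$ is the dual of $E/Q_*X_*$. The $\eta_n$ factor through the $R_m$, and all the $d_n$ vanish. So $E/Q_*X_*$ fails the AP.
\end{proof}

\begin{thm}
For an arbitrary Banach space $E$ the following are equivalent.
\begin{enumerate}
\item $E$ is an $\mathcal L_\infty$-space.
\item In every exact sequence $0\to X\to E\oplus c_0\to Y\to0$ in which $X$ has the BAP, $Y$ has the AP.
\item In every exact sequence $0\to E\to Y\to X\to0$ in which $X$ has the BAP, $Y$ has the AP.
\item In every exact sequence $0\to E\to X\to Y\to0$ in which $X$ has the BAP, $Y$ has the AP.
\end{enumerate}
\end{thm}

\begin{proof}
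If (1) holds, then $Y$ has the BAP, by \cite{FJP} in (2), by \cite{GS} in (3) and by \cite[Lemma 3.1]{CM} in (4). If (1) fails, follow the proof of Theorem \ref{general} for $E^*$, with weak* continuous $T_m$.

The space $Y$ defined there is weak* closed in $(E\oplus c_0(N_m^*))^*$, and its predual $Y_*$ fails the AP. The first two exact sequences of that proof consist of weak* continuous maps. They are the duals of exact sequences
$$0\to E\to Y_*\to c_0(K_m^*)\to0,\qquad0\to c_0\big((J_mK_m)^\perp\big)\to E\oplus c_0\to Y_*\to0.$$
So (3) and (2) fail.

In the last construction, replace the $\ell_1$-space over the ball by $C(B_{E^*})^*$, where the ball has the weak* topology. Let $I$ be the adjoint of the canonical embedding $E\to C(B_{E^*})$. By the Bartle--Graves theorem, $q_1$ has a continuous right inverse $s$ on its range such that $\|s(f)\|$ is at most twice the quotient norm of $f$. Then
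$$\widetilde T_m\mu=\int s(T_mx^*)\,d\mu(x^*)$$
is weak* continuous, has norm at most $2\delta_m$, and satisfies $q_1\widetilde T_m=T_mI$. The estimate for $b_{n_m}d_{n_m}$ therefore holds, up to a factor $2$, with weak* continuous functionals. The surjection $Q'$ is weak* continuous, so it is the adjoint of an embedding of $E$ into $c_0((N_m')^*)\oplus C(B_{E^*})$. This space has the BAP. Its quotient by $E$ is the predual of $\ker Q'$, which fails the AP. So (4) fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDGJN} G. Bennett, L. E. Dor, V. Goodman, W. B. Johnson and C. M. Newman, \emph{On uncomplemented subspaces of $L_p$, $1<p<2$}, Israel J. Math. 26 (1977), 178--187.

\bibitem{CS} G. Cai and L. Sun, \emph{Approximation properties of Banach space pairs and quotients of $\ell_p$}, arXiv:2611.40430.

\bibitem{CM} J. M. F. Castillo and Y. Moreno, \emph{On the bounded approximation property in Banach spaces}, Israel J. Math. 198 (2013), 243--259.

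\bibitem{CP} J. M. F. Castillo and A. Plichko, \emph{Banach spaces in various positions}, J. Funct. Anal. 259 (2010), 2098--2138.

\bibitem{DJT} J. Diestel, H. Jarchow and A. Tonge, \emph{Absolutely Summing Operators}, Cambridge Univ. Press, 1995.

\bibitem{E} P. Enflo, \emph{A counterexample to the approximation problem in Banach spaces}, Acta Math. 130 (1973), 309--317.

\bibitem{FJ} T. Figiel and W. B. Johnson, \emph{The dual form of the approximation property for a Banach space and a subspace}, Studia Math. 231 (2015), 287--292.

\bibitem{FJP} T. Figiel, W. B. Johnson and A. Pe\l czy\'nski, \emph{Some approximation properties of Banach spaces and Banach lattices}, Israel J. Math. 183 (2011), 199--231.

\bibitem{GS} G. Godefroy and P. D. Saphar, \emph{Three-space problems for the approximation properties}, Proc. Amer. Math. Soc. 105 (1989), 70--75.

\bibitem{JR} W. B. Johnson and H. P. Rosenthal, \emph{On $w^*$-basic sequences and their applications to the study of Banach spaces}, Studia Math. 43 (1972), 77--92.

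\bibitem{JRZ} W. B. Johnson, H. P. Rosenthal and M. Zippin, \emph{On bases, finite dimensional decompositions and weaker structures in Banach spaces}, Israel J. Math. 9 (1971), 488--506.

\bibitem{JS} W. B. Johnson and A. Szankowski, \emph{Hereditary approximation property}, Ann. of Math. 176 (2012), 1987--2001.

\bibitem{LTal} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{LR} J. Lindenstrauss and H. P. Rosenthal, \emph{The $\mathcal L_p$ spaces}, Israel J. Math. 7 (1969), 325--349.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces I}, Springer, 1977.

\bibitem{Lu} W. Lusky, \emph{A note on Banach spaces containing $c_0$ or $C_\infty$}, J. Funct. Anal. 62 (1985), 1--7.

\bibitem{MP} B. Maurey and G. Pisier, \emph{S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach}, Studia Math. 58 (1976), 45--90.

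\bibitem{P} G. Pisier, \emph{Holomorphic semi-groups and the geometry of Banach spaces}, Ann. of Math. 115 (1982), 375--392.

\bibitem{R} H. P. Rosenthal, \emph{On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables}, Israel J. Math. 8 (1970), 273--303.

\bibitem{Sz78} A. Szankowski, \emph{Subspaces without the approximation property}, Israel J. Math. 30 (1978), 123--129.

\bibitem{Sz09} A. Szankowski, \emph{Three-space problems for the approximation property}, J. Eur. Math. Soc. 11 (2009), 273--282.

\end{thebibliography}
\end{document}
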